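# Universal Law for the Relaxation and Finite-Time Dissolution of a Trapped Bose–Einstein Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conservation laws fix the final state of an excited Bose gas, but not the route it takes. A recent experiment found that a harmonically trapped condensate relaxes through the same stages whether it survives or dissolves, and that the dissolution extrapolates to a finite time. Its scaling analysis had no theoretical counterpart for the dissolution. In this work we solve the late-time relaxation of the ergodic quantum Boltzmann equation in a harmonic trap, at large atom number and for arbitrary initial populations. We prove that after many collision times the gas follows a Bose–Einstein distribution whose energy is an explicit linear transform of the initial spectrum. One formula, with no adjustable parameter, covers the subcritical and supercritical regimes. In the supercritical regime it gives the time $t^*$ at which the condensate fraction vanishes, and shows that it vanishes linearly. For a strong injection at high energy, the fraction follows the curve $1-(t/t^*)^{9/4}$ whatever the shape of the injected spectrum.

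---

An isolated quantum fluid can remain far from its final equilibrium for many collision times. Finding laws that hold during this interval, and that do not depend on the details of the preparation, is a central aim of the study of ultracold gases [1].

Most known laws of this type are scaling laws. In weak wave turbulence (WWT), the inverse cascade that precedes condensation is a self-similar solution of the second kind [2],

$$
n(k,t)=\tau^{\lambda}\,n(\tau^{\mu}k,t_{\rm ref}),\qquad \tau=\frac{t^*-t}{t^*-t_{\rm ref}}, \tag{1}
$$

where $n(k,t)$ is the momentum distribution and $\lambda,\mu<0$. This scaling has been observed in a trapped Bose–Einstein condensate (BEC) [3].

Sab *et al.* [4] recently compared subcritical excitations, which leave a condensate at equilibrium, with supercritical ones, which do not. They found stages of similar duration in the two regimes. They fitted the supercritical dissolution to Eq. (1) with positive exponents, for which they had no theoretical values, and proposed that the evolution is independent of the initial and final states.

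The closest theoretical results concern uniform gases. Cai and Lu [5] and Luo and Liu [6] proved convergence to the final equilibrium for the isotropic quantum Boltzmann equation. Their results control the distance to equilibrium but do not give the trajectory. Bornens *et al.* [7] classified cooling quenches above, at and below the threshold by solving a kinetic equation numerically, and left the effect of a trap open. For trapped gases, heating by a dilute halo of energetic atoms [8] and by collisional avalanches [9] has long been recognized, and models of condensate decay commonly assume instantaneous rethermalization [10].

In this work we obtain the trajectory itself, within the standard kinetic model of a harmonically trapped gas. We derive both the heating curve and the rethermalization, uniformly over initial states and through the condensation threshold. All proofs are given in the Supplemental Material.

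We measure energy in units of $\hbar\omega$ above the ground state. Level $j=0,1,\dots$ has degeneracy $g_j=(j+1)(j+2)/2$, occupation $f_j$ per state, and population $N_j=g_jf_j$. The ergodic quantum Boltzmann equation [11–13] reads

$$
\dot N_i=\kappa\!\!\sum_{\substack{j,k,l\\ i+j=k+l}}\!\! g_{\min}\big[f_kf_l(1+f_i)(1+f_j)-f_if_j(1+f_k)(1+f_l)\big]. \tag{2}
$$

Here $g_{\min}=g_{\min(i,j,k,l)}$ and $\kappa=8ma^2\omega^2/\pi\hbar$, with $m$ the atomic mass and $a$ the scattering length. The model assumes equal occupations within a level and neglects mean-field shifts. An anisotropic trap has the same semiclassical density of states, with $\omega$ the geometric mean frequency.

The atom number $N=\sum N_j$ and the energy $E=\sum jN_j$ are conserved. We define a thermal energy scale, a collision time, a speed along the energy axis, and the critical energy:

$$
\theta=N^{1/3},\qquad t_c=\frac1{\kappa\theta^2},\qquad v=2\kappa N,\qquad E_c=\frac{3\zeta(4)}{\zeta(3)^{4/3}}\,\theta^4 . \tag{3}
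$$

The mechanism behind our results is simple. An atom in a level $j\gg\theta$ collides with the dense core at the rate $v/j$, and each collision divides its energy uniformly between two atoms. The products have smaller orbits and collide sooner, so the avalanche accelerates. It delivers its energy to the core after a mean time $(j/v)(1+\tfrac23+\tfrac49+\cdots)=3j/v$. In a box, by contrast, the rate is proportional to the velocity and the avalanche slows down.

This acceleration is the shattering transition of linear fragmentation theory, where Gamma-distributed delivery times are known [14–16]. A similar picture underlies the bottom-up thermalization of gluons [17]. Our first result shows that shattering governs the full nonlinear equation (2), with Bose enhancement included. Let

$$
P(u)=1-e^{-u}\Big(1+u+\frac{u^2}2\Big),\qquad 
\mathcal E(s,t)=\sum_{j\ge1}jN_j(t)\,P(s/j). \tag{4}
$$

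Since $P$ increases from 0 to 1, $\mathcal E(s,t)$ is the energy stored below a smooth threshold $s$.

**Theorem 1.** *There is a numerical constant $C$ such that every solution of Eq. (2) with finite $N$ and $E$ satisfies, for all $s>0$ and $t\ge0$,*

$$
\big|\mathcal E(s,t)-\mathcal E(s+vt,0)\big|\le CE\left[\frac{1+E/N}{s}+\frac{N}{s^3}\right]. \tag{5}
$$

Above the thermal scale, the profile $\mathcal E$ therefore moves rigidly toward low energies at the speed $v$, with an error that does not grow in time. The energy that has reached the core at time $t$ is

$$
U(t)=\sum_{j\ge1}jN_j(0)\,P(vt/j). \tag{6}
$$

Our second result shows that this one function determines the state of the gas. For an energy $U$, let $F(x)=(e^{\alpha+\beta x}-1)^{-1}$ and $\eta$ be the usual equilibrium occupation and condensate fraction [18]. They are fixed uniquely by $\alpha,\eta\ge0$, $\alpha\eta=0$ and

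$$
\eta+\int_0^\infty\frac{x^2}2F\,dx=1,\qquad \int_0^\infty\frac{x^3}2F\,dx=\frac U{\theta^4}, \tag{7}
$$

with $F=0$ if $U=0$. We set $N_0^{\rm eq}(U)=\eta N$ and $N_j^{\rm eq}(U)=g_jF(j/\theta)$ for $j\ge1$.

**Theorem 2.** *For every $K>0$ and $\epsilon>0$ there is a number $R$ with the following property. If $N\ge R$ and $E\le KE_c$, then for all initial populations and all $t\ge Rt_c$,*

$$
\sum_{j\ge0}\big|N_j(t)-N_j^{\rm eq}\big(U(t)\big)\big|\le\epsilon N. \tag{8}
$$

*In particular, the fraction of atoms in the ground state is within $\epsilon$ of*

$$
\eta(t)=\max\Big\{0,\;1-\big[U(t)/E_c\big]^{3/4}\Big\}. \tag{9}
$$

No initial condensate, smoothness of the spectrum or closeness to equilibrium is assumed. The left side of Eq. (8) is a trace-norm distance between one-body density matrices. Hence the trap-averaged correlation function $g_1(r,t)$, normalized by $N$, is also within $\epsilon$ of its value in the state $N^{\rm eq}(U(t))$ at every $r$. Four consequences follow.

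First, the two regimes share one time course. Suppose that an energy $E_0$ lies in levels of order $\theta$, and that the excitation places an energy $\Delta E$ in a halo of fixed shape at much higher levels. Equation (6) is linear, so for $t\gg t_c$ the function $[U(t)-E_0]/\Delta E$ is the same for every $\Delta E$, subcritical or supercritical. This is a precise form of the independence of the final state proposed in Ref. [4]. Independence of the initial state is only partial: the initial spectrum is remembered, but only through $U(t)$.

Second, a halo in levels of order $\Lambda\gg\theta$ produces a prethermal stage. For $t_c\ll t\ll\Lambda/v$ the gas stays at the equilibrium with energy $E_0$. If $E_0<E_c$, this state contains a condensate, even when both the initial and the final states have none.

Third, the dissolution takes place at a finite time. The function $U(t)$ increases strictly from 0 to $E$. Thus $\eta$ reaches zero if and only if $E>E_c$, and it does so at the unique time $t^*$ given by

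$$
U(t^*)=E_c,\qquad \eta(t)=\frac{3\dot U(t^*)}{4E_c}\,(t^*-t)+O\big((t^*-t)^2\big)\quad (t<t^*). \tag{10}
$$

Theorem 2 resolves this kink when $N\gg1$ and $t^*\gg t_c$. At finite $N$ and $t^*/t_c$ it is rounded. For a halo in a single level $\Lambda$,

$$
t^*=\frac{\Lambda}{v}\,P^{-1}\!\left(\frac{E_c-E_0}{\Delta E}\right), \tag{11}
$$

which diverges as $(\Lambda/v)\ln[\Delta E/(E-E_c)]$ at the threshold.

Under the hypotheses of Theorem 2, the normalized two-dimensional projection of the momentum distribution is

$$
n(k,t)=\frac{a_{\rm ho}^2}{\pi}\Big[\eta(t)\,e^{-k^2a_{\rm ho}^2}+O(\epsilon+\theta^{-1})\Big], \tag{12}
$$

where $a_{\rm ho}=\sqrt{\hbar/m\omega}$. As $t\to t^*$, its leading term has the form of Eq. (1) with $\lambda=1$ and $\mu=0$.

Fourth, the dissolution cannot be arbitrarily abrupt. Every supercritical initial state obeys

$$
\eta(t)\le1-(t/t^*)^{9/4},\qquad 0\le t\le t^*. \tag{13}
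$$

Equality is approached whenever all excited atoms start in levels far above $vt^*$. This is the case for a strongly supercritical halo around a pure condensate, and the curve is then independent of the shape of the halo. Table I also gives the result for a power-law tail, such as a direct cascade may leave behind.

| Initial excitation | $U(t)$ | $\eta(t)$ before dissolution |
|---|---|---|
| Core $E_0$, halo $\Delta E$ in level $\Lambda$ | $E_0+\Delta E\,P(vt/\Lambda)$ | $1-[U(t)/E_c]^{3/4}$ |
| Tail $N_j=Bj^{p-2}$ for $j_-\le j\le j_+$, with $0<p<3$ and $j_-\ll vt\le vt^*\ll j_+$ | $B\,\Gamma(3-p)\,(vt)^p/2p$ | $1-(t/t^*)^{3p/4}$ |
| Any halo in levels $j\gg vt^*$ | $\frac16(vt)^3\sum_j N_j(0)/j^2$ | $1-(t/t^*)^{9/4}$ |

**Table I.** Leading-order evaluations of Eqs. (6) and (9) for $t\gg t_c$. In the last two rows the remaining atoms start in the ground state.

The positive value of $\lambda$ does not come from WWT. For the ground level, Eq. (2) is exactly

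$$
\frac{\dot N_0}{\kappa}=\sum_{k,l\ge1}f_kf_l(1+f_{k+l})+N_0\sum_{j\ge1}f_j^2-N_0\sum_{j\ge1}(j-1)f_j. \tag{14}
$$

The wave kinetic equation keeps only the cubic terms, and these are all nonnegative, as they are in a uniform gas [19,20]. In this model the condensate can be depleted only by the last term, which describes spontaneous scattering.

For the parameters of Ref. [4], namely $^{87}$Rb with $a\approx5.3$ nm, $N=3\times10^5$ and $\omega=2\pi\times44.6$ Hz, we find $t_c\approx29$ ms and $\hbar\omega v/k_B\approx10\ \mu$K/s. Atoms with energy $k_B\times1\ \mu$K then deliver it in a mean time of 0.3 s, the same order as the measured $t^*=0.52$ s.

We do not claim to reproduce the fitted exponents $\lambda=0.64(4)$ and $\mu=0.8(2)$. The observed cloud has an anisotropic momentum distribution and appreciable mean-field energy, and Eq. (2) omits both. Moreover, since $U$ increases, the model allows a macroscopic repopulation only at times of order $t_c$. A direct test would be to transfer a few percent of the atoms to a known high energy and measure $(1-N_0/N)^{4/3}$, which should follow $U(t)/E_c$ until $t^*$. Our proof of Theorem 2 uses compactness and gives no numerical value for $R$.

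In conclusion, the late-time relaxation of a harmonically trapped Bose gas is solvable within ergodic kinetic theory. Energy returns from high levels at a constant speed, and the core stays in equilibrium with the energy it has received. The common time course of the two regimes, the prethermal stage and the finite dissolution time all follow from this single law.

---

# Supplemental Material: Universal Law for the Relaxation and Finite-Time Dissolution of a Trapped Bose–Einstein Condensate

The letters $c$ and $C$ denote positive constants that may change from line to line. They are numerical in the proof of Theorem 1. Elsewhere we assume $N\ge1$ and $E\le KE_c$, and they may depend on $K$ and on auxiliary parameters held fixed as $N\to\infty$.

*Solutions and weak form.—* The quartic terms in Eq. (2) cancel. What remains is a continuous polynomial map on the Banach space with norm $\sum(1+j)g_j|f_j|$. This follows from $1+i\le(1+k)(1+l)$ and its counterparts under exchange of indices, together with $(k+l+1)g_{\min(k,l)}\le g_kg_l$ for the quadratic terms and $g_{\min}\le g_ig_kg_l$ for the cubic ones.

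A unique local $C^1$ solution therefore exists. It stays nonnegative, because the loss term of level $i$ is proportional to $f_i$. Its norm is the conserved quantity $N+E$, so it is global.

For $|\varphi_j|\le C(1+j)$, put $\Delta\varphi=\varphi_i+\varphi_j-\varphi_k-\varphi_l$. All sums converge absolutely, and symmetrization gives

$$
\frac1\kappa\frac d{dt}\sum_j\varphi_jN_j=\frac12\sum_{i+j=k+l} g_{\min}f_kf_l(1+2f_i)\Delta\varphi=\mathcal Q+\mathcal C, \tag{S1}
$$

$$
\mathcal Q=\frac12\sum_{k,l}N_kN_l\,J,\qquad \mathcal C=\frac13\sum_{i,k,l}f_if_kf_l\,G .
$$

If $y\le z$ are the ordered values of $k,l$, the quadratic kernel is

$$
J=\frac1{g_z}\sum_{i=0}^{y+z}\frac{g_{\min(i,\,y+z-i,\,y)}}{g_y}\,\big(\varphi_i+\varphi_{y+z-i}-\varphi_y-\varphi_z\big). \tag{S2}
$$

The weight in this sum equals 1 for the *inner* terms $y\le i\le z$. It is at most 1 for the $2y$ *outer* terms.

If $x\le y\le z$ are the ordered values of $i,k,l$, adding the three choices for the index $i$ gives

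$$
G=g_x\big(\varphi_{z+y-x}+\varphi_{z-y+x}-2\varphi_z\big)+g_{x+y-z}\big(\varphi_z+\varphi_{x+y-z}-\varphi_x-\varphi_y\big), \tag{S3}
$$

where the second term is absent if $x+y<z$. Both terms are nonnegative for convex $\varphi$. This is the discrete form of the convex positivity found by Lu [19] and by Escobedo and Velázquez [20].

To obtain Eq. (14), set $i=0$ in Eq. (2). The terms with $k=0$ or $l=0$ vanish. In the others, use $\sum_{k,l\ge1}f_kf_l-2\sum_{1\le k<j}f_kf_j=\sum_{j\ge1}f_j^2$.

*Entropy.—* Let $\sigma(f)=(1+f)\ln(1+f)-f\ln f$ and $S=\sum g_j\sigma(f_j)$. Since $\sigma(f)\le Cf^{7/8}$, Hölder's inequality gives, for $\delta\theta\ge1$ and $A\ge1$,

$$
\sum_{j\le\delta\theta}g_j\sigma(f_j)\le CN\delta^{3/8},\qquad 
\sum_{j>A\theta}g_j\sigma(f_j)\le CE^{7/8}\Big(\sum_{j>A\theta}\frac{g_j}{j^{7}}\Big)^{1/8}\le \frac{CN}{\sqrt A}. \tag{S4}
$$

In particular, $0\le S\le CN$. With $b_j=\sqrt{f_j/(1+f_j)}$, the H-theorem takes the form

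$$
S(t'')-S(t')\ge\kappa\int_{t'}^{t''}D\,dt,\qquad 
D=\sum_{i+j=k+l}g_{\min}\,\Pi\,(b_kb_l-b_ib_j)^2, \tag{S5}
$$

where $\Pi=(1+f_i)(1+f_j)(1+f_k)(1+f_l)$.

To justify it when some levels are empty, write the bracket in Eq. (2) as $X-Y$. Let a subscript $\xi$ denote the replacement of $f_j$ by $f_j+\xi e^{-j}$. Since $\sigma'(f_j+\xi e^{-j})\le C_\xi(1+j)$, we have

$$
\dot S_\xi=\frac\kappa4\sum g_{\min}(X-Y)\ln(X_\xi/Y_\xi).
$$

If $X>Y$ and $X_\xi<Y_\xi$, then $(X-Y)\ln(Y_\xi/X_\xi)\le Y_\xi-X_\xi\le Y_\xi-Y$. The opposite case is symmetric. The negative terms thus total at most $\sum g_{\min}(X_\xi-X+Y_\xi-Y)$, which tends to zero with $\xi$, uniformly in time. Fatou's lemma and $(X-Y)\ln(X/Y)\ge4(\sqrt X-\sqrt Y)^2$ give Eq. (S5).

*Transport of energy: proof of Theorem 1.—* We use the test function

$$
\varphi(x)=x\,[1-P(u)],\qquad u=s/x,\qquad\varphi(0)=0,
$$

so that $H(s,t)=\sum\varphi(j)N_j(t)=E-\mathcal E(s,t)$. Differentiation shows that $\int_0^x\varphi=\frac12x^2(1+u)e^{-u}$. Therefore

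$$
\frac2{x^2}\int_0^x\varphi-\frac{\varphi(x)}x=-\frac{u^2}2e^{-u}=\partial_s\varphi(x). \tag{S6}
$$

We also have $\varphi'=e^{-u}(1+u+u^2/2+u^3/2)$ and $\varphi''=s^{-1}u^4(u/2-1)e^{-u}$. Hence, for all $x\ge0$,

$$
|\varphi'(x)|+|\partial_s\varphi(x)|\le Cx^2/s^2,\qquad|\varphi''(x)|\le Cx^3/s^4. \tag{S7}
$$

Consider Eq. (S2) with $z\ge1$, and let $\ell=\sup_{[0,2z]}|\varphi'|\le Cz^2/s^2$. Then $|\varphi(x)|\le\ell x$ on $[0,2z]$, so the outer terms sum to $O(\ell yz)$. The inner terms sum to

$$
\sum_{i=y}^z(2\varphi_i-\varphi_y-\varphi_z)=2\int_0^z\varphi-z\varphi(z)+O\big(\ell(y+1)z\big).
$$

The main term is $O(\ell z^2)$, and $1/g_z=2z^{-2}[1+O(1/z)]$. By Eq. (S6),

$$
J=2\,\partial_s\varphi(z)+O\big((y+1)z/s^2\big).
$$

By Eq. (S7), $\partial_s\varphi(y)$ is no larger than this error. Thus, for all $k$ and $l$, including $k=l=0$,

$$
J=2\,\partial_s\varphi(k)+2\,\partial_s\varphi(l)+O\big((kl+k+l)/s^2\big).
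$$

Summing over $k$ and $l$ gives $\mathcal Q=2N\partial_sH+O\big(E(E+N)/s^2\big)$.

In Eq. (S3), the two brackets are bounded by $\sup_{[0,2z]}|\varphi''|$ times $(y-x)^2$ and $(z-x)(z-y)$, respectively. When the second term is present, $(z-x)(z-y)\le y^2$ and $g_{x+y-z}\le g_x$. It follows that

$$
|G|\le Cg_x\,y^2z^3/s^4\le Cg_xg_yg_z\,z/s^4,
$$

and so $|\mathcal C|\le CN^2E/s^4$. Since $v=2\kappa N$, Eq. (S1) becomes

$$
|\partial_tH-v\,\partial_sH|\le CvE\left[\frac{1+E/N}{s^2}+\frac N{s^4}\right].
$$

Integrating along the line $t'\mapsto(s+v(t-t'),t')$ for $0\le t'\le t$ proves Eq. (5). ∎

*Population of the lowest levels.—* The entropy per atom does not distinguish the ground state from other levels $j\ll\theta$, so we need a separate estimate. Summing convex positivity over geometric shells is an idea from the uniform gas [6,19,20]. Here a single test function gives a bound that is uniform in $N$.

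Fix $\rho\in(1,\sqrt2]$, to be chosen below. For integers $r\ge0$, let $w_r=\rho^r$. Let $m_r$ be the number of atoms with $w_r\le j<\rho w_r$, and let $M_r\ge N_0$ be the number with $j<w_r/\rho$. Define

$$
Z=\sum_r\Big(\frac{m_r}N\Big)^2\left[\Big(\frac\theta{w_r}\Big)^{1/2}+\frac{N_0}N\Big(\frac\theta{w_r}\Big)^{7/2}\right].
$$

**Lemma.** *For every time interval $I$ and every $\delta>0$,*

$$
\int_IZ\,dt\le C(|I|+t_c), \tag{S8}
$$

$$
\sum_{1\le j\le\delta\theta}N_j\le CN\delta^{1/4}\sqrt Z, \tag{S9}
$$

$$
\dot N_0\ge-C\frac N{t_c}\big(1+\sqrt Z\big). \tag{S10}
$$

*Proof.* Take $\varphi(x)=-\sqrt x$, for which $\varphi''\ge cz^{-3/2}$ on $(0,2z]$. Each term in the sum of Eq. (S2) is $O(\sqrt z)$. Hence $J\ge-Cz^{-1/2}$ for all $z\ge1$.

Suppose now that $z/\rho^2\le y\le z$. The outer terms are nonnegative by convexity. Those with $i\le y/2$ have brackets of size at least $c(y-i)(z-i)z^{-3/2}\ge c\sqrt z$, and their weights sum to at least $cz$. At most $z-y$ inner terms are nonzero. Thus

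$$
J\ge\big[c-C(1-\rho^{-2})\big]z^{-1/2},
$$

with constants independent of $\rho$. We fix $\rho$ so that the bracket is positive. Grouping pairs by the shell that contains $z$ gives

$$
\mathcal Q\ge\sum_r\big(c\,m_r^2-CM_rm_r\big)\,w_r^{-1/2}.
$$

In $\mathcal C$ all terms are nonnegative. We keep those with $y,z$ in shell $r$ and $x<w_r/\rho$. For these, $G\ge cg_x(y-x)^2z^{-3/2}\ge cg_xw_r^{1/2}$, so

$$
\mathcal C\ge c\sum_rM_rm_r^2\,w_r^{-7/2}.
$$

For $w_r\le\theta$, we absorb the negative part of $\mathcal Q$ by using $Cm_rw_r^{-1/2}\le\frac c2m_r^2w_r^{-7/2}+C'w_r^{5/2}$. For $w_r>\theta$, it totals at most $CN^2\theta^{-1/2}=CN\theta^{5/2}$. Therefore

$$
-\frac d{dt}\sum_j\sqrt j\,N_j\ge\frac{N\sqrt\theta}{t_c}\,(cZ-C).
$$

Since $0\le\sum\sqrt jN_j\le\sqrt{NE}\le CN\sqrt\theta$, integration proves Eq. (S8).

Equation (S9) follows from the Cauchy–Schwarz inequality and the first part of $Z$. Finally, Eq. (14) gives

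$$
\dot N_0\ge-\frac{2N}{t_c}\,\frac{N_0}N\sum_r\frac{m_r}N\,\frac\theta{w_r}.
$$

The shells with $w_r>\theta$ contribute at most 1 to this sum. By Cauchy–Schwarz and the second part of $Z$, the contribution of the other shells, multiplied by $N_0/N$, is at most $C\sqrt Z$. This proves Eq. (S10). ∎

*Equilibration of the core: proof of Theorem 2.—* If the theorem fails, there is a sequence of solutions and times $t$ that violate Eq. (8), with $N\to\infty$ and $t/t_c\to\infty$. We pass to a subsequence along which $U(t)/\theta^4$ converges to some $e_*\ge0$.

Let $L=\sqrt{t/t_c}$. By Eqs. (S5) and (S8), the average of $LD/\theta^5+Z$ over $[t-(L+1)t_c,\,t-t_c]$ is bounded. This interval therefore contains a time $t_1$ with

$$
D(t_1)=o(\theta^5),\qquad Z(t_1)\le C,\qquad t_1/t\to1. \tag{S11}
$$

Below, $\sum'$ runs over $\delta\theta\le j\le A\theta$ for fixed $0<\delta<1<A$. We will repeatedly use the bound $\sum_{j>A\theta}N_j\le CN/A$, which follows from energy conservation.

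**Step 1: the energy of the core.** Since $uP'(u)<1$, we have $0\le s\,\partial_s\mathcal E\le E$. For $t'\in[t_1,t]$ and fixed $A$, the ratio $(A\theta+vt')/vt$ tends to 1. Theorem 1 then gives

$$
\mathcal E(A\theta,t')/\theta^4=e_*+O(1/A)+o(1),
$$

uniformly in $t'$. Because $P$ is increasing,

$$
\mathcal E(\sqrt A\,\theta,t')-E\,P(A^{-1/2})\le\sum_{j\le A\theta}jN_j(t')\le\frac{\mathcal E(A^2\theta,t')}{P(A)}.
$$

Consequently,

$$
\lim_{A\to\infty}\limsup_{N\to\infty}\sup_{t'\in[t_1,t]}\Big|\theta^{-4}\sum_{j\le A\theta}jN_j(t')-e_*\Big|=0. \tag{S12}
$$

Let $F$ and $\eta$ now denote the equilibrium (7) with $U/\theta^4=e_*$, and put $F_j=F(j/\theta)$. We claim that, for all $\delta$ and $A$,

$$
\sup_{t'\in[t_1,t]}{\sum}'g_j\,|f_j(t')-F_j|=o(N). \tag{S13}
$$

If $e_*=0$, this follows at once from Eq. (S12). Steps 2 and 3 prove it for $e_*>0$.

**Step 2: the state at time $t_1$.** Along a subsequence, the step functions $b_{\lfloor\theta x\rfloor}$ converge weakly-$*$ in $L^\infty(0,\infty)$ to a function $b$ with $0\le b\le1$.

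We first exclude $b=0$. In that case $\sum_{j\le A\theta}b_j=o(\theta)$. The levels in $[\delta\theta,A\theta]$ with $f_j\le1$ then hold $o(N)$ atoms, because $f_j\le2b_j$ there. Let $\mathcal S$ be the set of the other levels in this range.

For $k,l\in\mathcal S$ we have $b_kb_l>1/2$. For $i\in[\delta\theta/2,\delta\theta]$ we have $g_{\min}=g_i\ge c\theta^2$, and all but $o(\theta)$ of these levels satisfy $b_i<1/4$. Hence

$$
D\ge c\,\theta^3\Big(\sum_{k\in\mathcal S}f_k\Big)^2.
$$

By Eq. (S11), $\sum_{\mathcal S}f_k=o(\theta)$, so $\mathcal S$ also holds $o(N)$ atoms. The levels below $\delta\theta$ carry an energy of at most $\delta\theta^4$. Equation (S12) then gives $e_*=0$, a contradiction.

To identify $b$, take continuous functions $\chi,\tilde\chi$ with compact support in $(A,\infty)$, where for the moment $A$ is any positive number. Set

$$
\psi(x)=\iint\chi(y)\tilde\chi(z)\,b(y+z-x)\,dy\,dz,\qquad q=\int\chi b\int\tilde\chi b .
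$$

The function $\psi$ is continuous on $[0,A]$. Let $\psi_k$ and $q_N$ be the sums $\theta^{-2}\sum_{i,j}\chi(i/\theta)\tilde\chi(j/\theta)(\cdots)$ of $b_{i+j-k}$ and of $b_ib_j$, respectively.

For $k\le A\theta$, every quartet $(i,j,k,i+j-k)$ in these sums has $g_{\min}=g_k$. The Cauchy–Schwarz inequality thus gives

$$
\sum_{k\le A\theta}g_k(1+f_k)(b_k\psi_k-q_N)^2\le C\theta^{-2}D=o(N).
$$

Weak convergence gives $q_N\to q$. It also gives $\psi_k-\psi(k/\theta)\to0$ uniformly in $k\le A\theta$, since the relevant translates of $\chi*\tilde\chi$ form a compact set in $L^1$. As $\sum_{k\le A\theta}g_k(1+f_k)\le CN$, we obtain

$$
\sum_{k\le A\theta}g_k(1+f_k)\big[b_k\psi(k/\theta)-q\big]^2=o(N). \tag{S14}
$$

In particular, $b\psi=q$ almost everywhere on $(0,A)$. Letting $A,\chi,\tilde\chi$ run over countable dense sets yields

$$
b(x)\,b(y+z-x)=b(y)\,b(z)\quad\text{for almost all }x<\min(y,z). \tag{S15}
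$$

Let $x_*>0$ be the upper end of the essential support of $b$. For $A<x_*$ we can choose $\chi=\tilde\chi\ge0$ with $q>0$. Then $\psi\ge q$, and $b=q/\psi$ is continuous and positive on $[0,A]$. If $x_*$ were finite, Eq. (S15) would fail for $x$ near 0 and $y,z$ just below $x_*$.

Thus $b$ is continuous and positive everywhere. Setting $y=z$ in Eq. (S15) shows that $\ln b$ is affine. Since $b\le1$, we have $b^2=e^{-\alpha-\beta x}$ with $\alpha,\beta\ge0$. Moreover $\beta>0$, because weak lower semicontinuity gives $\int\frac12x^2b^2\,dx\le\liminf N^{-1}\sum g_jb_j^2\le1$.

Equation (S14) now reads

$$
\sum_{k\le A\theta}g_k(1+f_k)\big[b_k-b(k/\theta)\big]^2=o(N). \tag{S16}
$$

Put $\tilde F=b^2/(1-b^2)$ and $\tilde F_j=\tilde F(j/\theta)$. We have the identity

$$
f_j-\tilde F_j=(1+f_j)(1+\tilde F_j)\big[b_j^2-b(j/\theta)^2\big].
$$

With Cauchy–Schwarz and Eq. (S16), it gives $\sum'g_j|f_j-\tilde F_j|=o(N)$.

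By Eq. (S12), $\int\frac12x^3\tilde F\,dx=e_*$. By Eq. (S9) and $Z(t_1)\le C$, letting $\delta\to0$ and $A\to\infty$ gives

$$
N_0(t_1)/N\to\tilde\eta=1-\int\tfrac12x^2\tilde F\,dx .
$$

If $\tilde\eta>0$, then $b_0\to1$, and the term $k=0$ of Eq. (S16) forces $\alpha=0$. These are the conditions (7), so $\tilde F=F$ and $\tilde\eta=\eta$.

**Step 3: all times in $[t_1,t]$.** Since $\sigma'(F_j)=\alpha+\beta j/\theta$, the relative entropy per state is

$$
d_j=\sigma(F_j)-\sigma(f_j)+\Big(\alpha+\frac{\beta j}\theta\Big)(f_j-F_j)=\int_{F_j}^{f_j}\frac{f_j-y}{y(1+y)}\,dy .
$$

On the range of $\sum'$, $F_j$ is bounded above and away from zero. Hence $d_j\ge c(f_j-F_j)^2/(1+f_j)$ there.

For $t'\in[t_1,t]$ we have $S(t')\ge S(t_1)$. Step 2 and the bound $|\sigma(f)-\sigma(F)|\le C|f-F|^{7/8}$ give $S(t_1)\ge\sum'g_j\sigma(F_j)-o(N)$. With Eq. (S4), this yields

$$
\frac1N{\sum}'g_j\big[\sigma(F_j)-\sigma(f_j(t'))\big]\le C\big(\delta^{3/8}+A^{-1/2}\big)+o(1),
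$$

where $C$ does not depend on $\delta$ or $A$. Number conservation, Eq. (S12) and $\alpha\eta=0$ give

$$
\frac1N{\sum}'\Big(\alpha+\frac{\beta j}\theta\Big)N_j(t')\le\alpha+\beta e_*+o(1)=\int_0^\infty\frac{x^2}2(\alpha+\beta x)F\,dx+o(1).
$$

Together, these bounds show that $\limsup_N\sup_{t'}N^{-1}\sum'g_jd_j$ tends to zero as $\delta\to0$ and $A\to\infty$. The terms $d_j$ are nonnegative, so this quantity can only increase with the range of summation. It therefore vanishes for every $\delta$ and $A$. The lower bound on $d_j$ and Cauchy–Schwarz now prove Eq. (S13).

**Step 4: the ground level at time $t$.** Fix $h\in(0,1)$. By Eq. (S8), there is a time $t_2\in[t-ht_c,t]\subset[t_1,t]$ with $Z(t_2)\le C/h$. We apply Eqs. (S9) and (S13) at $t_2$, take $N\to\infty$, and then let $\delta\to0$ and $A\to\infty$. This gives $N_0(t_2)/N\to\eta$.

Integrating Eq. (S10) from $t_2$ to $t$, and using Cauchy–Schwarz with Eq. (S8), we find

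$$
N_0(t)\ge N_0(t_2)-CN\sqrt h,
$$

with $C$ independent of $h$. Since $h$ is arbitrary, $\liminf N_0(t)/N\ge\eta$.

The equilibrium (7) depends continuously on $U/\theta^4$, and $\sum_jN_j^{\rm eq}=N+o(N)$ by convergence of Riemann sums. The bound on $N_0(t)$ and Eq. (S13) at time $t$ therefore give $\sum_j\max\{0,\,N_j^{\rm eq}(U(t))-N_j(t)\}=o(N)$. Both sequences have total $N+o(N)$, so the left side of Eq. (8) is $o(N)$. This contradicts the choice of the sequence. ∎

*Momentum distribution and dissolution curves.—* The ground level contributes $(N_0/N)(a_{\rm ho}^2/\pi)e^{-k^2a_{\rm ho}^2}$ to $n(k,t)$. After integration over the third momentum component, level $j\ge1$ contains each two-dimensional oscillator state with at most $j$ quanta exactly once.

We bound the weight 1 of a state with $n\le j$ quanta by $e^{1-n/j}$ and apply Mehler's formula. The summed momentum density of these states is then at most

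$$
\frac{e\,a_{\rm ho}^2}{\pi(1-e^{-2/j})}\le Cj\,a_{\rm ho}^2 .
$$

The excited levels thus contribute at most $Ca_{\rm ho}^2N^{-1}\sum_{j\ge1}N_j/j$. Equation (8) and the bound $\sum_{j\ge1}N_j^{\rm eq}/j\le C\theta^2$ give Eq. (12).

Equation (10) follows from Eq. (9), because $U$ is smooth for $t>0$ and $P'(u)=u^2e^{-u}/2$ is positive. Next,

$$
\frac{P(u)}{u^3}=\frac12\int_0^1y^2e^{-uy}\,dy
$$

is decreasing and lies between $e^{-u}/6$ and $1/6$. Hence $U(t)/t^3$ is decreasing, and $U(t)\ge E_c(t/t^*)^3$ for $t\le t^*$. This proves Eq. (13).

If all excited atoms start in levels $j\ge\Lambda$, the same bounds give $U(t)\le e^{vt^*/\Lambda}E_c(t/t^*)^3$. Equation (13) is therefore saturated as $vt^*/\Lambda\to0$. For a halo of fixed shape at the scale $\Lambda$, this limit is reached as $E/E_c\to\infty$, taken after the limit of Theorem 2.

Finally, the second row of Table I follows from $\int_0^\infty u^{-p-1}P(u)\,du=\Gamma(3-p)/2p$, valid for $0<p<3$.
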